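# A short proof of the product-form theorem for zero-automatic queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao-Thi and Mairesse proved that a zero-automatic queue is positive recurrent, null recurrent or transient according to the sign of $\lambda\gamma-\mu$, where $\gamma$ is the drift of an underlying random walk. They showed that this sign can be read off from their twisted traffic equations, and that the stationary law has product form. We derive the whole theorem from one observation: the twisted traffic equations are an exponential-moment identity for a random infinite word. The proof needs no harmonic measure and no comparison with another queue. We also give short proofs of the companion results on existence, uniqueness and Poisson output.

## 1. The model and the theorem

### Words

Let $(X,*)$ be a free product of finitely many monoids, each of which is $\mathbb N$, $\mathbb Z$ or a nontrivial finite monoid. Write $e$ for its identity. Assume that $X$ is infinite and is isomorphic to neither $\mathbb Z$ nor $\mathbb Z/2\star\mathbb Z/2$.

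The alphabet $\Sigma$ consists of the generator of each factor $\mathbb N$, the two generators of each factor $\mathbb Z$, and the non-identity elements of the finite factors. Let $\nu$ be a probability on $\Sigma$ whose support generates the monoid $X$. These data are the *plain triples* of [1].

For letters $a,b$, write $a\sim b$, and call them *neighbours*, if $a*b\notin\Sigma\cup\{e\}$. A finite or infinite word is *reduced* if consecutive letters are neighbours. We identify $X$ with the set of finite reduced words, and write $|u|$ for length. We use four elementary facts.

* **(F1)** The relation $\sim$ is symmetric, its graph is connected, and every letter has a neighbour. Indeed, letters from different factors are neighbours, and if there is only one factor then $X=\mathbb N$.
* **(F2)** If $b$, $d$ and $b*d$ are letters, they lie in the same finite factor, so they have the same neighbours.
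* **(F3)** If two letters satisfy $b*d=e$, they are two-sided inverses. Indeed, one-sided inverses in a finite monoid are two-sided.
* **(F4)** Every letter $a$ is a product $b_k*\dots*b_1$ with all $\nu(b_i)>0$, such that each $b_i*\dots*b_1$ is a letter with the same neighbours as $a$. To see this, write $a$ as a product of letters of $\operatorname{supp}\nu$ and project onto the factor containing $a$. If that factor is $\mathbb N$ or $\mathbb Z$, this shows $\nu(a)>0$. If it is finite, take a shortest such product within the factor.

Let $b_1,b_2,\dots$ be independent with law $\nu$, and put $G_k=b_k*\dots*b_1$. The *drift* is the constant
$$\gamma=\lim_k |G_k|/k\qquad\text{a.s.}$$
It exists by Kingman's subadditive ergodic theorem. It equals $\lim_k\mathbb E|G_k|/k$, so multiplying on the right, as in [1], gives the same constant.

### The queue

Let $\mathcal B$ be the set of strictly positive probability vectors on $\Sigma$. For $r\in\mathcal B$ put
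$$\bar r(a)=\sum_{d\sim a}r(d),\qquad q(a)=\frac{r(a)}{\bar r(a)}.$$
Fix $\lambda,\mu>0$. The *zero-automatic queue* $M_r$ is the following Markov process on $X$.

* Each letter $b$ arrives at rate $\lambda\nu(b)$ and turns a nonempty word $u$ into $b*u$.
* A letter $b$ arriving at the empty queue is admitted with probability $\bar r(b)$, and is lost otherwise.
* At rate $\mu$, the rightmost letter of a nonempty word is removed. This is a *departure*.

If $au$ is reduced, the arrivals in (F4) lead from $u$ to $au$. Departures lead from any word to $e$. Hence $M_r$ is irreducible.

### The twisted traffic equations

For $\rho>0$ and $r\in\mathcal B$, define
$$A=\sum_a\nu(a)\bar r(a),\qquad C=\sum_{b*d=e}\nu(b)r(d),\qquad \kappa=1+\frac\mu\lambda(1-\rho),$$
$$T(a)=\rho^{-1}\nu(a)\bar r(a)+\sum_{b*d=a}\nu(b)r(d)+\rho\sum_{\substack{b*d=e\\ d\sim a}}\nu(b)q(d)r(a).$$
The pair $(\rho,r)$ is *admissible* if
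$$T(a)=\kappa\, r(a)\quad\text{for all }a\in\Sigma, \tag{1}$$
$$\lambda A=\rho(\mu+\lambda C). \tag{2}$$
Equations (1) are the twisted traffic equations of [1] divided by $\lambda\rho$, and (2) is the admissibility condition of [1].

Finally, define a measure $p=p_{\rho,r}$ on $X$ by
$$p(e)=1,\qquad p(u_1\cdots u_n)=\rho^n q(u_1)\cdots q(u_{n-1})\,r(u_n).$$

**Theorem 1** (the main theorem, [1, Theorem 5.7]). *Let $(\rho,r)$ be admissible. Then*
$$\begin{aligned}
\rho<1&\iff\lambda\gamma<\mu\iff M_r\text{ is positive recurrent},\\
\rho=1&\iff\lambda\gamma=\mu\iff M_r\text{ is null recurrent},\\
\rho>1&\iff\lambda\gamma>\mu\iff M_r\text{ is transient}.
\end{aligned}$$
*In the first case the stationary distribution is $\pi=(1-\rho)p_{\rho,r}$.*

**Theorem 2** (the companion results, [1, Lemma 5.5, Theorems 5.8 and 5.10, Proposition 4.2]).

* **(a)** *An admissible pair exists.*
* **(b)** *If $\lambda\gamma\le\mu$, it is unique. If $\lambda\gamma<\mu$, there is exactly one $r\in\mathcal B$ for which $M_r$ has a stationary law of the form $(1-\rho)p_{\rho,r}$.*
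* **(c)** *In the stationary queue of Theorem 1, departures form a Poisson process of rate $\rho\mu$. The departures up to time $t$ are independent of $M_r(t)$.*
* **(d)** *The classification of $M_r$ by the sign of $\lambda\gamma-\mu$ holds for every $r\in\mathcal B$.*

## 2. Previous work and what is new

Both theorems are due to Dao-Thi and Mairesse [1], who later built networks of these queues [2]. Theirs is the only proof I know of. Besides a direct check of the balance equations, their proof of Theorem 1 uses:

1. transience of the random walk, and Mairesse's results [3] on its Markovian harmonic measure, the unique solvability of the untwisted traffic equations, and the formula for the drift;
2. a Markov additive process built from last-exit times of the walk;
3. a comparison with the MAP/M/1 queue fed by that process, and the stability theory of such queues, including their critical case;
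4. an argument from the proof of their uniqueness theorem, to show that $\lambda\gamma=\mu$ forces $\rho=1$.

**What is new is the proof, which uses none of these four ingredients.** We read (1) as an exponential-moment identity. Summing it over queue lengths gives the product form. Jensen's inequality applied to it compares $\rho$ with $\gamma$ directly. At $\rho=1$ it becomes a stationarity statement, which gives recurrence.

The uniqueness proof in [1] compares growth rates along cyclic words and then treats three cases according to the factors of $X$. Here uniqueness follows in a few lines, because $(\rho,r)$ is the Perron eigenpair of a single matrix.

Several ideas are borrowed.

* Viewing the queue as the visible tip of an infinite word is suggested as intuition in [1, Remark 3.2]. We make it an exact construction.
* Multiplicative Markov measures on infinite words are classical; see [3], and [4] for their history.
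* The Jensen step is the usual Cramér–Lundberg convexity argument. The counting at $\rho=1$ is the Kesten–Spitzer–Whitman range argument [5].
* The existence proof adapts the fixed-point argument of [1, 3], with Brouwer's theorem in place of Kakutani's.
* Excursions also appear in the uniqueness proof of [1]. Our matrix is an analogue of Neuts's rate matrix [6]. See [7] for boundary conditions chosen to produce product forms.

Apart from the existence of $\gamma$ and basic probability, Theorem 1 needs only the following textbook fact [8, §1.7].

> **(MC)** An irreducible countable Markov chain is positive recurrent if and only if it has an invariant probability. If it is recurrent, it has exactly one invariant measure with mass $1$ at a given state $e$. This measure gives the expected number of visits to each state during an excursion from $e$.

Theorem 2 also uses the Brouwer and Perron–Frobenius theorems.

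## 3. A random infinite word

In this section $\rho>0$ and $r\in\mathcal B$ are arbitrary. Let $\xi=\xi_1\xi_2\cdots$ be the Markov chain on $\Sigma$ with initial law $r$ and transition matrix
$$P(a,d)=\mathbf 1_{a\sim d}\,\frac{r(d)}{\bar r(a)},$$
independent of $b_1,b_2,\dots$ It is an infinite reduced word.

Write $\xi|h$ for its prefix of length $h$, with $\xi|h=e$ when $h\le0$. Write $[u]$ for the set of infinite words beginning with $u$, and put $m(u)=\mathbb P(\xi\in[u])$. Multiplying out the transition probabilities gives $p(u)=\rho^{|u|}m(u)$. Equivalently,
$$p=\sum_{h\ge0}\rho^h\,\mathrm{Law}(\xi|h). \tag{3}$$

A letter $b$ acts on an infinite reduced word and changes its "length" by $\sigma(b,\xi)$:
$$\bigl(b\cdot\xi,\ \sigma(b,\xi)\bigr)=\begin{cases}(b\,\xi_1\xi_2\cdots,\ +1)&\text{if } b\sim\xi_1,\\ ((b*\xi_1)\,\xi_2\cdots,\ 0)&\text{if } b*\xi_1\in\Sigma,\\ (\xi_2\xi_3\cdots,\ -1)&\text{if } b*\xi_1=e.\end{cases}$$
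The resulting word is reduced by (F2), and
$$b*(\xi|h)=(b\cdot\xi)\,\big|\,\bigl(h+\sigma(b,\xi)\bigr)\qquad(h\ge1). \tag{4}$$
Note that $\sigma(b_1,\xi)$ equals $+1$ with probability $A$ and $-1$ with probability $C$.

**Lemma 3.** *If the reduced word $u$ begins with the letter $a$, then*
$$\mathbb E\bigl[\rho^{-\sigma(b_1,\xi)};\ b_1\cdot\xi\in[u]\bigr]=\frac{T(a)}{r(a)}\,m(u).$$

*Proof.* There are three ways for $b_1\cdot\xi$ to begin with $a$:

* $b_1=a$ and $\xi_1\sim a$;
* $b_1*\xi_1=a$;
* $b_1*\xi_1=e$ and $\xi_2=a$.

Their probabilities, weighted by $\rho^{-1}$, $1$ and $\rho$, are the three terms of $T(a)$.

Conditionally on each of these events, $b_1\cdot\xi$ is a $P$-chain started at $a$. In the first case this holds because the conditional law of $\xi_1$ is $P(a,\cdot)$. In the second it holds because $P(\xi_1,\cdot)=P(a,\cdot)$, by (F2). In the third it is the Markov property. A $P$-chain started at $a$ lies in $[u]$ with probability $m(u)/r(a)$. ∎

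Apply $b_1,\dots,b_k$ to $\xi$ in succession, and let $H_k$ be the sum of the $k$ resulting values of $\sigma$.

**Lemma 4.** *$H_k/k\to\gamma$ almost surely and in $L^1$.*

*Proof.* By (4), the word $G_k*(\xi|(k+1))$ has length $k+1+H_k$. In this product of two reduced words, some number $J_k$ of pairs of letters cancel at the junction. By (F2), at most one merge follows. Therefore
$$|G_k|-2J_k-1\le H_k\le|G_k|.$$

Given $G_k$, the event $J_k\ge2j+1$ forces $\xi_1,\dots,\xi_{2j+1}$ to be prescribed invertible letters, by (F3). So for $j\ge1$ it has probability at most $\delta^j$, where $\delta$ is the maximum of $P(a,b)P(b,c)$ over invertible letters $a,b,c$. (Take $\delta=0$ if there are none.)

Suppose $\delta=1$, attained at $a,b,c$. Then $b$ is the only neighbour of $a$, and $c$ is the only neighbour of $b$. By (F1), $c=a$ and $\Sigma=\{a,b\}$. Thus $X$ is an infinite group with at most two letters, so it is $\mathbb Z$ or $\mathbb Z/2\star\mathbb Z/2$. Both are excluded.

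Hence $\delta<1$, and $J_k/k\to0$ a.s. by Borel–Cantelli. This proves almost sure convergence. Convergence in $L^1$ follows from $|H_k|\le k$. ∎

## 4. Proof of Theorem 1

Rescale time so that $\lambda+\mu=1$. This does not affect (1) or (2). The queue is then driven by the ticks of a Poisson clock of rate $1$. Independently, each tick is an arrival of $b$ with probability $\lambda\nu(b)$, or a service with probability $\mu$. A service does nothing to the empty queue.

Let $W_n$ be the queue after $n$ ticks, and let $K$ be its transition matrix. The generator of $M_r$ is $K-I$, so $M_r$ and $W$ have the same invariant measures and the same recurrence type.

### Step 1. The queue is a prefix of the infinite word

Start from $(\xi^{(0)},S_0)=(\xi,0)$ and use ticks independent of $\xi$. Put
$$(\xi^{(n+1)},S_{n+1})=\begin{cases}\bigl(b\cdot\xi^{(n)},\ S_n+\sigma(b,\xi^{(n)})\bigr)&\text{at an arrival of }b,\\ \bigl(\xi^{(n)},\ S_n-1\bigr)&\text{at a service.}\end{cases}$$

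> **(★)** For each $h\ge0$, the process $\xi^{(n)}|(h+S_n)$ is a copy of $W$ started from $\xi|h$, up to and including the first time $n\ge1$ at which it is empty.

Indeed, while the prefix is nonempty, an arrival multiplies it on the left by (4), and a service removes its rightmost letter. If $h=0$, the first tick produces the one-letter word $b$ with probability $\lambda\nu(b)\,\mathbb P(\xi_1\sim b)=\lambda\nu(b)\bar r(b)$, and produces $e$ otherwise. This is the rule at the empty queue.

If $k(n)$ of the first $n$ ticks are arrivals, then $S_n=H_{k(n)}-(n-k(n))$. Lemma 4, the strong law and the bound $|S_n|\le n$ give
$$S_n/n\longrightarrow\lambda\gamma-\mu\qquad\text{a.s. and in }L^1. \tag{5}$$

### Step 2. Product form

Let $u\ne e$ begin with $a$. We use (3), (★), the bound $S_1\le1\le|u|$, and Lemma 3:
$$\begin{aligned}(pK)(u)&=\sum_{h\ge0}\rho^h\,\mathbb P\bigl(\xi^{(1)}\in[u],\ h+S_1=|u|\bigr)\\&=\rho^{|u|}\,\mathbb E\bigl[\rho^{-S_1};\ \xi^{(1)}\in[u]\bigr]=\Bigl(\lambda\frac{T(a)}{r(a)}+\mu\rho\Bigr)p(u).\end{aligned}$$
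Since $\lambda\kappa+\mu\rho=1$, balance at all nonempty words is equivalent to (1). At $e$, the outflow is $\lambda A$ and the inflow is $\rho(\mu+\lambda C)$, so balance there is equivalent to (2). Thus
$$p_{\rho,r}\text{ is invariant for }M_r\iff(\rho,r)\text{ is admissible}. \tag{6}$$

From now on $(\rho,r)$ is admissible. By (3), $p$ has total mass $\sum_h\rho^h$. By (MC), the queue is positive recurrent if and only if $\rho<1$, and then $\pi=(1-\rho)p$.

### Step 3. The numbers $\rho-1$ and $\lambda\gamma-\mu$ have the same sign

Cylinders determine finite measures. So Lemma 3 and (1) give, for every bounded measurable $f$,
$$\mathbb E\bigl[\rho^{-\sigma(b_1,\xi)}f(b_1\cdot\xi)\bigr]=\kappa\,\mathbb Ef(\xi). \tag{7}$$
In other words, the operator $Uf(\zeta)=\sum_b\nu(b)\rho^{-\sigma(b,\zeta)}f(b\cdot\zeta)$ satisfies $\mathbb E\,Uf(\xi)=\kappa\,\mathbb Ef(\xi)$. Hence $\kappa>0$ and
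$$\mathbb E\,\rho^{-H_k}=\mathbb E\,(U^k1)(\xi)=\kappa^k .$$

*Suppose $\rho\ne1$.* Jensen's inequality gives $-(\mathbb EH_k)\log\rho\le k\log\kappa$. Divide by $k$ and apply Lemma 4:
$$-\gamma\log\rho\ \le\ \log\kappa\ \le\ \kappa-1\ =\ \frac\mu\lambda(1-\rho)\ <\ -\frac\mu\lambda\log\rho .$$
Thus $(\lambda\gamma-\mu)\log\rho>0$.

*Suppose $\rho=1$.* Then $\kappa=1$, and (7) says that $b_1\cdot\xi$ has the law of $\xi$. So every $\xi^{(n)}$ has that law. As $\xi^{(n)}$ is independent of later ticks, $S$ has stationary increments. Their mean is $\lambda(A-C)-\mu$, which is $0$ by (2). Now (5) gives $\lambda\gamma=\mu$.

### Step 4. Transience and null recurrence

*Suppose $\rho>1$.* By Step 3 and (5), $S_n\to+\infty$ a.s. So for some $h\ge1$, the event that $h+S_n>0$ for all $n$ has positive probability. By (★), the queue started from $\xi|h$ has positive probability of never emptying. It is therefore transient.

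*Suppose $\rho=1$.* By stationarity, the events
$$E_n=\{S_j>S_n\text{ for all }j>n\}$$
all have the same probability $\eta$. By (★) with $h=0$, $\eta$ is the probability that $W$ started at $e$ never returns to $e$.

At the times $n$ for which $E_n$ occurs, the integers $S_n$ are distinct. Hence
$$\sum_{n<N}\mathbf 1_{E_n}\le1+2\max_{n<N}|S_n|.$$
By Step 3 and (5), the right side is $o(N)$ a.s. Divide by $N$ and use bounded convergence to get $\eta=0$. So the queue is recurrent. By Step 2 it is not positive recurrent.

The cases $\rho<1$, $\rho=1$ and $\rho>1$ are exhaustive, and their conclusions exclude one another. All the equivalences of Theorem 1 follow. ∎

## 5. Proof of Theorem 2

We keep the normalisation $\lambda+\mu=1$.

### (a) Existence

For $r\in\mathcal B$, define $\rho$ by (2). Then $0<\rho\le\lambda/\mu$ and $A/\rho-C=\mu/\lambda$. Summing Lemma 3 over one-letter words gives
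$$\sum_aT(a)=\frac A\rho+(1-A-C)+\rho C=1+(1-\rho)\Bigl(\frac A\rho-C\Bigr)=\kappa.$$
So $\Psi(r)=T/\kappa$ is a probability vector depending continuously on $r\in\mathcal B$. We need a fixed point of $\Psi$ in $\mathcal B$.

Drop the third term of $T$, and use $\rho^{-1}\ge\mu/\lambda$ and $\kappa\le1/\lambda$. This gives $\Psi(r)\ge c\,rL$ coordinatewise, where
$$c=\min(\lambda,\mu),\qquad L(d,a)=\nu(a)\mathbf 1_{a\sim d}+\sum_{b:\ b*d=a}\nu(b).$$
By (F4), $L$ has a path from $d$ to $a$ whenever $a\sim d$. So $L$ is irreducible, by (F1).

For $0<\varepsilon\le\frac12$, the map $(1-\varepsilon)\Psi+\varepsilon/|\Sigma|$ sends the compact convex set $\{r\in\mathcal B:\min_a r(a)\ge\varepsilon/|\Sigma|\}$ into itself. By Brouwer's theorem it has a fixed point $r_\varepsilon$, and $r_\varepsilon\ge\frac c2\,r_\varepsilon L$.

Some coordinate of $r_\varepsilon$ is at least $1/|\Sigma|$. Following paths of $L$ from that coordinate bounds all coordinates below by a positive constant independent of $\varepsilon$. So any limit point of $r_\varepsilon$ as $\varepsilon\to0$ lies in $\mathcal B$ and is fixed by $\Psi$.

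### (b) Uniqueness

For letters $a,b$, let $V(b,a)$ be the expected number of visits of $W$ to the one-letter word $a$ before it hits $e$, starting from $b$ and counting time $0$. This is finite, because $K(a,e)\ge\mu$. It does not depend on $r$, which affects only the transitions out of $e$. Put
$$R(d,a)=\lambda\sum_{b\sim d}\nu(b)V(b,a).$$
By (F4), $R(d,a)>0$ whenever $a\sim d$. So $R$ is irreducible.

Suppose $\lambda\gamma\le\mu$, and let $(\rho,r)$ be admissible. The queue is recurrent by Theorem 1, and $p$ is invariant with $p(e)=1$. Apply (MC) and condition on the first step of the excursion:
$$\rho\,r(a)=p(a)=\sum_b\lambda\nu(b)\bar r(b)V(b,a)=(rR)(a).$$
By Perron–Frobenius, an irreducible nonnegative matrix has only one positive left eigenvector of sum $1$. This determines $r$, and hence $\rho$. The second assertion of (b) follows from (a), (6) and Theorem 1.

### (c) Poisson output

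Let $D$ be the part of $K$ that comes from departures. Thus $D(u,v)=\mu$ if $u\neq e$ and $v$ is $u$ without its rightmost letter, and $D(u,v)=0$ otherwise. By (3),
$$\pi D=\rho\mu\,\pi,\qquad\text{and hence}\qquad \pi(K-D)=(1-\rho\mu)\,\pi.$$
Iterate these two identities. In equilibrium, the indicators of a departure at ticks $1,\dots,n$ are therefore independent Bernoulli$(\rho\mu)$ variables, and conditionally on them $W_n$ has law $\pi$.

The tick times form an independent Poisson process of rate $1$. By thinning, the departures form a Poisson process of rate $\rho\mu$. Conditionally on the ticks and departures up to time $t$, the state $M_r(t)$ has law $\pi$. This is the asserted independence.

### (d) Other boundary vectors

For every $r\in\mathcal B$, the nonempty words reachable from $e$ in one step are exactly the letters of $\operatorname{supp}\nu$. The queue is recurrent if and only if the hitting time of $e$ from each of these letters is a.s. finite. It is positive recurrent if and only if each of these hitting times has finite mean.

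The laws of these hitting times do not depend on $r$. So all the queues $M_r$ have the same recurrence type, which (a) and Theorem 1 identify. ∎
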